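\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ef}{\mathbb{F}}
\newcommand{\efq}{\ef_q}
\newcommand{\efqm}{\ef_{q^m}}
\newcommand{\bch}{\mathrm{BCH}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}

\title{The Bose Distance Is Rarely the Minimum Distance for Some
Nonbinary BCH Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nearly every primitive, narrow-sense BCH code whose minimum distance
is known has minimum distance equal to its Bose distance. We show that
over large prime fields, and for relative distance at least $13/14$,
such codes are the exception. For length $p^m-1$ with $p>14m$, only a
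fraction $O(m^{-1/2})$ of the Bose distances in this range are minimum
distances. For fixed $p$, the fraction is exponentially small in $m$
on explicit subintervals.

These results follow from a structure theorem that is uniform in $m$:
the Mattson--Solomon polynomial of a codeword whose weight is close to
the BCH bound is a product of codeword polynomials whose exponents
have only the digits $0$ and $1$. The proof combines the
St\"ohr--Voloch method with a lifting argument for Schwarzian
derivatives. We also extend to every alphabet the theorem of Shany and
Berman on generating idempotents of minimum weight.
\end{abstract}

\section{Introduction}
Finding the true minimum distance of BCH codes is one of the oldest
open problems of algebraic coding theory \cite{Charpin},
\cite{DingLi24}. Its most basic form asks how often the BCH bound is
exact. The purpose of this paper is to show that for large
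characteristic and large relative distance, it is rarely exact.

Throughout, $q$ is a power of a prime $p$, $m\geq 2$, $n:=q^m-1$, and
$\alpha$ is a primitive element of $\efqm$. For $2\leq\delta\leq n$,
let $\bch(q,m,\delta)$ be the cyclic code of length $n$ over $\efq$
whose zeros are $\alpha,\ldots,\alpha^{\delta-1}$ and their
conjugates. Its {\bf Bose distance} $d_B$ is the largest designed
distance that defines the same code, and its minimum distance $d$
satisfies $d\geq d_B$. If $d=d_B$, we say that the Bose distance is
{\bf attained}.

Many families of attained Bose distances are known; see \cite{KL72},
\cite{Li17}, \cite{Zgood}, and the list in \cite{Xie26}. For example,
Shany and Berman \cite{SB25} settled a conjecture of Ding {\it et al.}
\cite{DDZ15} by proving that the generating idempotent of
$\bch(2,m,2^{m-2}+1)$ has weight $d_B$. Codes with $d>d_B$ have been
much harder to find. Binary examples go back to Kasami and Tokura
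\cite{KT69}. Recently, Zheng {\it et al.} \cite{Z+26} showed that
$d-d_B$ is unbounded, and Zheng \cite{Z26} determined $d$ for a larger
family. These works rely on divisibility of weights, and the families
of \cite{Z+26}, \cite{Z26} contain $O(m^2)$ codes of each length. As
noted in \cite{Z+26}, the existing evidence suggests that $d=d_B$ is
the more common situation.

To state our results, call $f\in\efqm[X]$ {\bf $\efq$-valued} if
$\deg f<q^m$ and $f(\efqm)\subseteq\efq$. The codewords of
$\bch(q,m,\delta)$ are the evaluations on $\efqm^*$ of the
$\efq$-valued polynomials of degree at most $n-\delta$. In this
language, the BCH bound says that the number $Z(f)$ of distinct roots
of $f$ in $\efqm$ is at most $\deg f$. The {\bf width} of $f\neq0$ is
the largest base-$q$ digit appearing in an exponent of $f$. Our main
theorem describes the polynomials for which the BCH bound is nearly
exact.

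\begin{theorem}\label{thm:main}
Let $r\geq1$ and $p>14r$. Let $f\neq0$ be an $\efq$-valued polynomial
with
$$
\deg f<(r+1)q^{m-1},\qquad Z(f)\geq \big(r-\tfrac16\big)q^{m-1}.
$$
Then $f$ is a product of $r$ $\efq$-valued polynomials of width one.
\end{theorem}

There is no condition relating $m$ to $q$. For prime $q$, the theorem
applies throughout an interval of relative distances whose length does
not shrink as $q$ grows.

Write the integers in $\{0,\ldots,n\}$ as strings of $m$ base-$q$
digits, most significant first. Call such an integer {\bf admissible}
if none of its cyclic shifts is larger, and {\bf basic} if it is
admissible, non-zero, and has only the digits $0$ and $1$. The BCH
bound amounts to rounding $n-\delta$ down to an admissible integer.
Theorem \ref{thm:main} allows us to round further. Put
$$
R:=\lfloor (p-1)/14\rfloor .
$$

\begin{corollary}\label{coro:bound}
Suppose that $D:=n-\delta$ has leading digit $r$, where $1\leq r\leq
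R$. Let $D^*$ be the largest sum of $r$ basic integers that is at most
$D$. Then the minimum distance of $\bch(q,m,\delta)$ is at least
$n-D^*$.
\end{corollary}

For example, when $m=3$ the basic integers are $100$, $110$ and $111$.
If $D$ has digits $r,s,t$ with $s<t<r$, then $D$ is admissible, but
$D^*$ has digits $r,s,s$.

The next theorem measures how often the BCH bound fails to be exact.
Note that for prime $q$, the range $\delta\geq(q-R-1)q^{m-1}$ includes
all $\delta\geq\frac{13}{14}q^m$.

\begin{theorem}\label{thm:rare}
\mbox{}
\begin{enumerate}
\item If $R\geq m\geq4$, then among the Bose distances
$\delta\geq(q-R-1)q^{m-1}$, the fraction that are attained is
$O(m^{-1/2})$, with an absolute implied constant.

\item If $m=2$ and $q$ is prime, then the same fraction is
$O(q^{-1/2}\log q)$.

\item Fix $q$ and integers $r\leq R$ and $0\leq s\leq r-4$. Among the
Bose distances $\delta$ for which $n-\delta$ begins with the digits
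$r,s$, the fraction that are attained is exponentially small in $m$.

\item If $q$ is a sufficiently large prime, then for every $m\geq4$,
at least $n/20000$ of the designed distances $2\leq\delta\leq n$ give
a code with $d>d_B$.
\end{enumerate}
\end{theorem}

The polynomials of width one, which are the building blocks in Theorem
\ref{thm:main}, include the $q$-ary versions of the fibbinary
polynomials of \cite{SB25}. In Proposition \ref{prop:fib}, we use them
to extend the main theorem of \cite{SB25} to every $q$.

\subsection{Proof technique}
We view $f$ as a polynomial $F$ in the $m$ ``variables''
$X,X^q,\ldots,X^{q^{m-1}}$. This description of BCH codes appears in
the work of Couvreur and Duursma on twisted Segre varieties
\cite{CD13}. Our auxiliary function is the one of St\"ohr and Voloch
\cite{SV86} for curves of bidegree $(1,1)$, adapted to a curve whose
degree grows with $m$. The steps are as follows.

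\begin{itemize}
\item The roots of $f$ give points on a plane curve inside the
hypersurface $F=0$. Some component of this curve contains many of
them.

\item An auxiliary function vanishes to order three at each of these
points, and hence vanishes identically on the component. This forces a
Schwarzian derivative to vanish, and the Frobenius map transports this
identity to every pair of adjacent variables.

\item These identities are lifted from the curve to the hypersurface,
one variable at a time. The result is a factor of $F$ of degree one in
every variable.
\end{itemize}

No constant in the argument depends on the number of lifting steps,
which is why the theorem is uniform in $m$.

\subsection{Paper outline}
Section \ref{sec:prelim} collects notation and standard facts. Theorem
\ref{thm:main} is proved in Section \ref{sec:proof}. In Section
\ref{sec:dist}, we deduce Corollary \ref{coro:bound} and Theorem
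\ref{thm:rare}, and treat the generating idempotent. Section
\ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
Let $K$ be an algebraic closure of $\efq$, and put
$[k]:=(q^k-1)/(q-1)$.

\subsection{Codewords as polynomials}
Let $f=\sum_{j=0}^n c_jX^j\in\efqm[X]$. Reducing $f^q$ modulo
$X^{q^m}-X$ shows that $f$ is $\efq$-valued iff $c_{j'}=c_j^q$ for all
$j$, where $j'$ is the left cyclic shift of $j$. Hence the degree of a
non-zero $\efq$-valued polynomial is admissible, and its leading digit
is the width. Conversely, an admissible $j$ is the degree of the
$\efq$-valued polynomial $\sum_i X^i$, where $i$ runs over the
distinct cyclic shifts of $j$.

If $\deg f<n$, then $\sum_{i=0}^{n-1}f(\alpha^i)\alpha^{-ij}=-c_j$ for
$0\leq j<n$. Thus $(f(\alpha^i))_i$ has the zeros
$\alpha,\ldots,\alpha^{\delta-1}$ iff $\deg f\leq n-\delta$; this is
the Mattson--Solomon description of the code \cite[Ch.~8]{MS}. It
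follows that $n-d_B$ is the largest admissible integer that is at most
$n-\delta$. Since a translation of $X$ preserves the degree and can
move a non-root to $0$, we also have
\begin{equation}\label{eq:d}
d=n-\max_f Z(f),
\end{equation}
where $f$ runs over the non-zero $\efq$-valued polynomials of degree
at most $n-\delta$.

\subsection{Invariant polynomials}
Let $Q\mapsto Q^\sigma$ be the ring automorphism of
$K[T_0,\ldots,T_{m-1}]$ that raises the elements of $K$ to the $q$-th
power and sends $T_i$ to $T_{i+1}$, with indices modulo $m$. For
$x\in\efqm$, write $\bs{x}:=(x,x^q,\ldots,x^{q^{m-1}})$. Then
\begin{equation}\label{eq:sigma}
Q^\sigma(\bs{x})=Q(\bs{x})^q.
\end{equation}
Call $F$ {\bf invariant} if $F^\sigma=F$. A non-zero invariant
polynomial has the same degree in every variable, which we call its
width. The substitution
$$
F\mapsto f:=F(X,X^q,\ldots,X^{q^{m-1}})
$$
is a width-preserving bijection from the invariant polynomials of
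width less than $q$ to the $\efq$-valued polynomials. We write
$F_i:=\partial F/\partial T_i$, so that $F_i^\sigma=F_{i+1}$ for
invariant $F$. If $G^\sigma=cG$ with $c\in K^*$, then $\beta G$ is
invariant for any $\beta$ with $\beta^{q-1}c=1$.

\subsection{Function fields and derivations}
We use the following facts on a function field $E/K$ of one variable
\cite{Sti}. For $y\in E\smallsetminus K$, the zero divisor and the
pole divisor of $y$ both have degree $[E:K(y)]$. Also, $[E:E^p]=p$,
and if $E/K(v)$ is finite and separable, then $v\notin E^p$.

We also need the classical characterization of M\"obius
transformations by the Schwarzian derivative. We include the proof, as
we work in positive characteristic.

\begin{proposition}\label{prop:mobius}
Consider a field of odd characteristic with a derivation whose field
of constants is $L$. If $x'=1$, $y'\neq0$, and $2y'y'''=3(y'')^2$,
then $y=M(x)$ for some $M\in\mathrm{PGL}_2(L)$.
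\end{proposition}

\begin{proof}
The element $t:=y''/(2y')$ satisfies $t'=t^2$. If $t=0$, then $y'$ and
$y-y'x$ are in $L$. Otherwise, differentiation shows in turn that
$c:=x+1/t$, $a:=y'(c-x)^2$, and $y-a/(c-x)$ are in $L$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The theorem will follow by repeated use of the next proposition.

\begin{proposition}\label{prop:factor}
Let $F$ be invariant of width $r\geq2$, where $p>14r$, and let $f$ be
the corresponding $\efq$-valued polynomial. If
$Z(f)\geq\frac78rq^{m-1}$, then $F$ has an invariant factor of width
one.
\end{proposition}

In Sections \ref{sec:comp}--\ref{sec:lift}, we keep the hypotheses of
this proposition. In particular, $q-1\geq14r\geq28$.

\subsection{A component with many points}\label{sec:comp}
Consider the polynomial
$$
\varphi(U,V):=F(U,V,V^q,\ldots,V^{q^{m-2}}).
$$
It is non-zero because $r<q$, and its degrees in $U$ and $V$ are at
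most $r$ and $r[m-1]$, respectively. For $x\in\efqm$, we have
$\varphi(x,x^q)=f(x)$.

For an irreducible factor $\psi\in K[U,V]$ of $\varphi$, let $\mu$ be
its multiplicity, let $e:=\deg_U\psi$ and $e':=\deg_V\psi$, and put
\begin{align*}
w&:=eq^{m-1}+e'q,\\
\Omega&:=\{x\in\efqm \mid \psi(x,x^q)=0\}.
\end{align*}
Summing over the factors gives
$$
\sum \mu w\leq rq^{m-1}+rq[m-1]<\tfrac{57}{28}\,rq^{m-1}.
$$
As $\frac37\cdot\frac{57}{28}<\frac78$, some factor satisfies
\begin{equation}\label{eq:rich}
|\Omega|>\tfrac37\,\mu w.
\end{equation}
We fix this factor from now on. Both $e$ and $e'$ are positive, since
otherwise $|\Omega|\leq1$, whereas $w\geq q$.

Let $E=K(u,v)$ be the function field of the curve $\psi=0$, so that
$[E:K(v)]=e$ and $[E:K(u)]=e'$. For $i\geq1$, put $v_i:=v^{q^{i-1}}$,
and let
$$
P:=(u,v_1,\ldots,v_{m-1})\in E^m.
$$
Then $F(P)=0$. For each $x\in\Omega$, choose one place of $E$ above
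the point $(x,x^q)$, and call these $|\Omega|$ distinct places {\bf
marked}. At the place chosen for $x$, the value of $P$ is $\bs{x}$.

Let $\Lambda$ be the sum of the pole divisors of the coordinates of
$P$. Its degree is
\begin{equation}\label{eq:ell}
\ell:=e'+e[m-1]<\frac{w}{q-1}\leq\frac{w}{14r}.
\end{equation}
If $Q$ has degree at most $k$ in each variable, then the poles of
$Q(P)$ are bounded by $k\Lambda$. We will also use the functions
$$
a:=v_m-u,\qquad b:=u^q-v,
$$
which vanish at all marked places. Their pole divisors have degrees at
most $eq^{m-1}+e'$ and $e'q+e$, and so have total degree at most
$w+\ell$.

\begin{proposition}\label{prop:simple}
The functions $a$, $b$, and $F_0(P)$ are non-zero, and $E/K(v)$ is
separable.
\end{proposition}

\begin{proof}
The irreducible polynomials $V^{q^{m-1}}-U$ and $U^q-V$ do not divide
$\varphi$, because $q^{m-1}>r[m-1]$ and $q>r$. Hence $ab\neq0$.
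Counting the zeros of $ab$ gives
$|\Omega|\leq(w+\ell)/2<\frac67w$, so $\mu=1$ by \eqref{eq:rich}.
Since $1\leq e<p$, the derivative $\partial\psi/\partial U$ is
non-zero at $(u,v)$. This gives separability and, as $\mu=1$, it also
gives $F_0(P)=(\partial\varphi/\partial U)(u,v)\neq0$.
\end{proof}

\begin{definition}
{\rm
A polynomial $Q\in K[T_0,\ldots,T_{m-1}]$ is {\bf small} if it has
degree at most $6r$ in each variable. Let $\cI$ be the set of small
$Q$ with $Q(P)=0$.
}
\end{definition}

The curve was defined by singling out the first two variables. The
next proposition shows that small polynomials do not notice this
choice.

\begin{proposition}\label{prop:transfer}
For small $Q$, we have $Q\in\cI$ iff $Q^\sigma\in\cI$. In particular,
$F_i\notin\cI$ for all $i$.
\end{proposition}

\begin{proof}
If $Q(P)\neq0$, then $Q(P)$ has at most $6r\ell<\frac37w<|\Omega|$
zeros. Hence $Q\in\cI$ iff $Q(\bs{x})=0$ for all $x\in\Omega$. By
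\eqref{eq:sigma}, this condition is the same for $Q$ and $Q^\sigma$.
The last assertion now follows from Proposition \ref{prop:simple}.
\end{proof}

\subsection{The Schwarzian derivatives vanish}\label{sec:schw}
Let $\cD:=F_0\,\partial/\partial T_1-F_1\,\partial/\partial T_0$, and
define
\begin{align*}
A_1&:=-F_1,\\
A_2&:=F_0\,\cD A_1-A_1\,\cD F_0,\\
A_3&:=F_0\,\cD A_2-3A_2\,\cD F_0,\\
S_0&:=2A_1A_3-3A_2^2.
\end{align*}
In each variable, these polynomials have degree at most $r$, $3r$,
$5r$, and $6r$, respectively.

Their meaning is as follows. Let $(y,x,c_2,\ldots,c_{m-1})$ be a zero
of $F$ at which $F_0\neq0$, with coordinates in a field carrying a
$K$-linear derivation such that $x'=1$ and all $c_i'=0$. Implicit
differentiation gives
\begin{equation}\label{eq:implicit}
y'=\frac{A_1}{F_0},\qquad y''=\frac{A_2}{F_0^3},\qquad
y'''=\frac{A_3}{F_0^5},
\end{equation}
and therefore
\begin{equation}\label{eq:schw}
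2y'y'''-3(y'')^2=S_0/F_0^6,
\end{equation}
where all polynomials are evaluated at the given zero. Put
$S_i:=S_0^{\sigma^i}$. Since $F$ is invariant, $S_i$ plays the same
role for the pair $(T_i,T_{i+1})$.

\begin{proposition}\label{prop:schw}
For all $i$, we have $S_i\in\cI$.
\end{proposition}

\begin{proof}
We use the derivation $d/dv$ of $E$. It kills $v_2,\ldots,v_m$, so
\eqref{eq:implicit} and \eqref{eq:schw} apply at $P$ with $y=u$.
Moreover, $a'=-u'$ and $b'=-1$. Define
$$
W:=2u'(a-u'b)-abu''.
$$
With all polynomials evaluated at $P$,
\begin{equation}\label{eq:W}
F_0^3W=2A_1F_0^2a-2A_1^2F_0b-A_2ab.
\end{equation}
The pole divisor of this function has degree at most $3r\ell+w+\ell$.

We claim that \eqref{eq:W} vanishes to order at least $3$ at the
marked place of each $x\in\Omega$. Suppose first that $F_0(\bs{x})=0$.
Then also $F_1(\bs{x})=0$, by \eqref{eq:sigma}. Hence
$F_0,A_1,A_2,a,b$ all vanish at this place, and the claim is clear.

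If $F_0(\bs{x})\neq0$, then $\tau:=v-x^q$ is a local parameter, and we
can write $u=x+u_1\tau+u_2\tau^2+\cdots$. Modulo $\tau^3$,
$$
a\equiv-u_1\tau-u_2\tau^2,\quad b\equiv-\tau,\quad
a-u'b\equiv u_2\tau^2.
$$
So both $2u'(a-u'b)$ and $abu''$ are congruent to $2u_1u_2\tau^2$,
which proves the claim.

If $W\neq0$, then by the claim and \eqref{eq:ell},
$$
3|\Omega|\leq w+(3r+1)\ell\leq\tfrac54w,
$$
contradicting \eqref{eq:rich}. Hence $W=0$. Differentiating the
definition of $W$ gives $W'=3u''(a-u'b)-abu'''$, and so
$$
2u'W'-3u''W=-ab\big(2u'u'''-3(u'')^2\big).
$$
The left-hand side is zero and $ab\neq0$. By \eqref{eq:schw},
$S_0\in\cI$, and Proposition \ref{prop:transfer} gives $S_i\in\cI$ for
all $i$.
\end{proof}

\subsection{Lifting from the curve to the hypersurface}\label{sec:lift}
We now replace the coordinates of $P$ by independent variables, one at
a time, without changing the set of small polynomials that vanish. Put
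$E_j:=E^{q^j}$.

\begin{proposition}\label{prop:lift}
For each $j\in\{0,\ldots,m-1\}$, there exists
$\rho_j\in E_j(T_0,\ldots,T_{j-1})$ such that the small polynomials
vanishing at
$$
P_j:=(T_0,\ldots,T_{j-1},\rho_j,v_{j+1},\ldots,v_{m-1})
$$
are exactly the elements of $\cI$.
\end{proposition}

\begin{proof}
For $j=0$, take $\rho_0:=u$. Let $j\geq1$, assume that $\rho_{j-1}$
has been found, and put
$$
L:=E_{j-1}^p(T_0,\ldots,T_{j-2}).
$$
Since $v\notin E^p$, we have $v_j\in E_{j-1}\smallsetminus E_{j-1}^p$.
Hence $E_{j-1}(T_0,\ldots,T_{j-2})=L(v_j)$ is purely inseparable of
degree $p$ over $L$. It has a derivation with $v_j'=1$ and field of
constants $L$. All coordinates of $P_{j-1}$ other than $\rho_{j-1}$
and $v_j$ lie in $L$.

By the induction hypothesis and Propositions \ref{prop:transfer} and
\ref{prop:schw}, $F$ and $S_{j-1}$ vanish at $P_{j-1}$, whereas
$F_{j-1}$ and $F_j$ do not. Apply \eqref{eq:implicit} and
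\eqref{eq:schw} to the pair $(T_{j-1},T_j)$. Proposition
\ref{prop:mobius} then gives
$$
\rho_{j-1}=M(v_j),\qquad M\in\mathrm{PGL}_2(L).
$$

Let $Q$ be small, and consider
$$
Q\big(T_0,\ldots,T_{j-2},M(T),T,v_{j+1},\ldots,v_{m-1}\big)\in L(T).
$$
Multiplying by the $6r$-th power of the denominator of $M$ turns this
into a polynomial in $T$ of degree at most $12r<p$. As $v_j$ has
degree $p$ over $L$, this polynomial is zero iff it vanishes at
$T=v_j$, that is, iff $Q(P_{j-1})=0$. Therefore, with
$$
\rho_j:=M^{-1}(T_{j-1})\in L(T_{j-1}),
$$
we have $Q(P_j)=0$ iff $Q\in\cI$.

It remains to check the field of definition of $\rho_j$. Since
$F(P_j)=0$ and $F_j(P_j)\neq0$, $\rho_j$ is separable over
$E_j(T_0,\ldots,T_{j-1})$. But $L(T_{j-1})$ is purely inseparable over
this field, so $\rho_j$ belongs to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
Let $G\in K[T_0,\ldots,T_{m-1}]$ be an irreducible factor of $F$ that
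vanishes at
$$
P_{m-1}=(T_0,\ldots,T_{m-2},\rho_{m-1}).
$$
It must involve $T_{m-1}$. Since $K$ is algebraically closed, $G$
remains irreducible over $E$. By Gauss's lemma, it is irreducible as a
polynomial in $T_{m-1}$ over $E(T_0,\ldots,T_{m-2})$. It has a root in
this field, and so it has degree one in $T_{m-1}$.

By Propositions \ref{prop:lift} and \ref{prop:transfer}, both $G$ and
$G^\sigma$ vanish at $P$. Both are irreducible factors of $F$, and
since $F_0(P)\neq0$, they must be proportional. So a scalar multiple
of $G$ is invariant, and its width is one.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The width of $f$ is at most $r$. For $0\leq k\leq r$, we have
\begin{equation}\label{eq:k}
k[m]\leq kq^{m-1}\Big(1+\frac1{q-1}\Big)
\leq\big(k+\tfrac1{14}\big)q^{m-1}.
\end{equation}
If the width were less than $r$, then $Z(f)\leq(r-1)[m]$, contrary to
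the hypothesis. So the width is $r$.

Write the corresponding invariant polynomial as $F=G_1\cdots G_kH$,
where the $G_i$ are invariant of width one and $k$ is maximal. Then
$H$ is invariant of width $r-k$, and has no invariant factor of width
one. In particular, $r-k\neq1$. If $r-k\geq2$, then Proposition
\ref{prop:factor} for $H$ and \eqref{eq:k} give
\begin{align*}
Z(f)&<k[m]+\tfrac78(r-k)q^{m-1}\\
&\leq\big(r+\tfrac1{14}-\tfrac14\big)q^{m-1}
<\big(r-\tfrac16\big)q^{m-1},
\end{align*}
a contradiction. Hence $k=r$, and $H\in\efq^*$ can be absorbed in
$G_1$.
\end{proof}

\section{Consequences for the minimum distance}\label{sec:dist}

\subsection{The lower bound}
\begin{proof}[Proof of Corollary \ref{coro:bound}]
As $q^{m-1}$ is basic, $D^*$ exists and is at least $rq^{m-1}$. Let
$f\neq0$ be $\efq$-valued, with $\deg f\leq D$ and
$Z(f)\geq rq^{m-1}$. The degree of a polynomial of width one is basic.
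So by Theorem \ref{thm:main}, $\deg f$ is a sum of $r$ basic integers,
and $Z(f)\leq\deg f\leq D^*$. Now use \eqref{eq:d}.
\end{proof}

For counting purposes, the following consequence is enough.

\begin{proposition}\label{prop:digits}
Let $\delta$ be an attained Bose distance, and suppose that $n-\delta$
begins with the digits $r,s$, where $r\leq R$. Then any two adjacent
digits of $n-\delta$ have sum at most $r+s$.
\end{proposition}

\begin{proof}
If $r=0$, then $n-\delta=0$. Otherwise, by Corollary
\ref{coro:bound}, $n-\delta$ is a sum of $r$ basic integers. There are
no carries in this sum, since $r<q$. Hence $s$ of the summands begin
with $11$, and $r-s$ begin with $10$. The latter are admissible, and
so contain no two adjacent ones. Thus two adjacent digits add up to at
most $2s+(r-s)$.
\end{proof}

\subsection{Counting attained Bose distances}
The Bose distances correspond to the admissible integers $D=n-\delta$.
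Put $y:=r-s$. The number of pairs in $\{0,\ldots,r\}^2$ with sum at
most $r+s$ is
$$
A:=(r+1)^2-y(y+1)/2.
$$
The last $m-2$ digits of $D$ contain $h:=\lfloor m/2\rfloor-1$
disjoint adjacent pairs. By Proposition \ref{prop:digits}, the number
of attained Bose distances for which $D$ begins with $r,s$ is at most
\begin{equation}\label{eq:count}
A^h(r+1)^{m-2-2h}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rare}, parts 1, 3, and 4]
For part 1, note that \eqref{eq:count} is at most
$$
(r+1)^{m-2}\exp\Big(-\frac{hy^2}{2(r+1)^2}\Big).
$$
Summing over $y\geq0$ and over $0\leq r\leq R$, and comparing both
sums with integrals, we find that the number of attained Bose
distances in the range is at most
$$
\frac{(R+2)^{m-1}}{m-1}\Big(1+\frac{2(R+1)}{\sqrt h}\Big).
$$
A string whose first digit exceeds all the others is admissible. So
the range contains at least $\sum_{r\leq R}r^{m-1}\geq R^m/m$ Bose
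distances. Since $R\geq m$, the ratio is
$O(1/R+h^{-1/2})=O(m^{-1/2})$.

For part 3, consider the strings of length $k$ that are concatenations
of blocks $(c)$ with $c<r$ and blocks $(r,c)$ with $c<s$. Their number
$N_k$ satisfies $N_0=1$, $N_1=r$, and $N_k=rN_{k-1}+sN_{k-2}$. Hence
$N_k\geq\lambda^{k-1}$, where $\lambda\in[r,r+1)$ is the positive root
of $\lambda^2=r\lambda+s$.

Prefixing $r,s$ to such a string of length $m-2$ gives an admissible
integer, because every other cyclic shift is smaller already in its
first two digits. By \eqref{eq:count}, it is therefore enough to show
that $A<\lambda^2$. Indeed, as $y\geq4$,
$$
A=r^2+2s+2y+1-\frac{y(y+1)}2\leq r^2+2s-1,
$$
while
$$
\lambda^2=r^2+\frac{rs}{\lambda}+s\geq r^2+2s-\frac{s}{r+1}>r^2+2s-1.
$$

For part 4, suppose that $n-\delta$ begins with $r,s,t,t'$, where
$r\leq R$, $s+2\leq t\leq r-1$, and $t'\geq r-1$. The integer with
digits $r,s,t,r-1,0,\ldots,0$ is admissible and at most $n-\delta$.
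Hence $n-d_B$ begins with $r,s,t$, followed by a digit that is at
least $r-1$. As $t+r-1>r+s$, Proposition \ref{prop:digits} gives
$d>d_B$. The number of such $\delta$ is at least
$\binom R3(q-R)q^{m-4}$. Dividing by $q^m$ and letting $q=p\to\infty$
gives the limit $13/(6\cdot14^4)>1/20000$.
\end{proof}

When $m=2$, every non-zero admissible integer is a sum of basic
integers, so we use the factorization itself. Let $\chi$ be the
quadratic character of $\efq$. We need Weil's bounds
\cite[Ch.~II]{Schmidt}: if $g\in\efq[X]$ has $k$ distinct roots in $K$
and is not a constant times a square, then
$|\sum_c\chi(g(c))|\leq(k-1)\sqrt q$, and
$|\sum_c\chi(g(c))\theta(c)|\leq k\sqrt q$ for every additive
character $\theta$ of $\efq$.

\begin{proof}[Proof of Theorem \ref{thm:rare}, part 2]
Suppose that $n-(rq+s)$ is attained, where $0\leq s\leq r$ and
$1\leq r\leq R$, and put $k:=r-s$. By \eqref{eq:d} and Theorem
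\ref{thm:main}, some product of $k$ polynomials of degree $q$ and $s$
polynomials of degree $q+1$, all of width one, has $rq+s$ distinct
roots in $\ef_{q^2}$. The root sets of the factors are then pairwise
disjoint, and each has size equal to the degree.

Write $x=\xi+\eta\sqrt\nu$, where $\xi,\eta\in\efq$ and $\nu$ is a
fixed non-square. The first $k$ root sets are parallel lines. After
scaling $x$, they are given by $\eta=c$, for $c$ in a set $C$ of size
$k$. The other $s$ root sets are ``circles''
$$
(\xi-\xi_0)^2=g(\eta),\qquad g(\eta)=\nu(\eta-\eta_0)^2+\kappa,
$$
with $\kappa\neq0$. They miss the lines, so $\chi(g(c))=-1$ for all
$c\in C$. If $t$ different polynomials $g$ occur, then Weil's bound
gives
$$
kt^2\leq\sum_{c\in\efq}\Big(\sum_g\chi(g(c))\Big)^2
\leq tq+3t^2\sqrt q,
$$
and hence $t(k-3\sqrt q)\leq q$.

Next, fix $g$, and let $B$ be the set of values $\xi_0$ that occur
with it. The circles of two distinct $\xi_0,\xi_1\in B$ can meet only
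at $\xi=(\xi_0+\xi_1)/2$. They are disjoint, so
$\chi((\xi_0-\xi_1)^2-4\kappa)=1$. By Weil's bound, all Fourier
coefficients of $c\mapsto\chi(c^2-4\kappa)$ have absolute value at
most $2\sqrt q$. Therefore
$$
|B|^2-2|B|\leq\sum_{\xi_0,\xi_1\in B}
\chi\big((\xi_0-\xi_1)^2-4\kappa\big)\leq2\sqrt q\,|B|,
$$
and $|B|\leq2\sqrt q+2$.

It follows that either $k\leq6\sqrt q$ or $sk\leq8q^{3/2}$. There are
$O(q^{3/2}\log q)$ such pairs $(s,k)$ with $s+k\leq R$, whereas the
range contains $\binom{R+2}{2}\geq q^2/392$ Bose distances.
\end{proof}

\subsection{A minimum-weight generating idempotent for every $q$}
We finish with a family of polynomials of width one that do meet the
BCH bound. Here there is no restriction on $p$. The case $q=2$ is the
main theorem of \cite{SB25}, and the polynomials and recursions below
are the $q$-ary versions of those used there.

\begin{proposition}\label{prop:fib}
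Let $q$ be any prime power, let $m\geq4$, and let
$\delta:=(q-1)q^{m-1}-q^{m-2}$. Then the generating idempotent of
$\bch(q,m,\delta)$ has weight
$$
d=d_B=n-\sum_{i=1}^{\lfloor m/2\rfloor}q^{m+1-2i}.
$$
\end{proposition}

\begin{proof}
All cyclic shifts of $j$ are at most $n-\delta$ iff $j$ has only the
digits $0$ and $1$, with no two cyclically adjacent ones. Let $f$ be
the sum of $X^j$ over these $j$. Then $-f$ represents the generating
idempotent, and $\deg f=n-d_B$ is the sum in the statement. Since
$f(0)=1$, it is enough to show that $f$ divides $X^{q^m}-X$.

Let $g_k$ be the sum of $X^j$ over all $j<q^k$ having only the digits
$0$ and $1$, with no two adjacent ones. Separating the top digit gives
$g_k=g_{k-1}+X^{q^{k-1}}g_{k-2}$ for $k\geq2$. As $g_0=1$ and
$g_k(0)=1$, consecutive $g_k$ are coprime. Separating the bottom digit
in $f$ gives $f=g_{m-1}^q+Xg_{m-3}^{q^2}$, and by cyclic symmetry,
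$$
f^q-f=(X^{q^m}-X)\,g_{m-3}^{q^2}.
$$
Finally, $f\equiv g_{m-1}^q\equiv g_{m-2}^q\pmod{g_{m-3}}$. So $f$ is
coprime to $g_{m-3}$, and hence divides $X^{q^m}-X$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conc}
In its range, Theorem \ref{thm:main} reduces the minimum distance
problem to two questions on polynomials of width one: how many roots
they can have, and how few roots several of them can share. Corollary
\ref{coro:bound} uses only the trivial answers, and the proof of part
2 of Theorem \ref{thm:rare} shows that the second question can give
much more. We do not know whether the attained fraction tends to zero
as $q\to\infty$ for each fixed $m\geq3$, nor whether the condition
$s\leq r-4$ in part 3 can be removed. It would be particularly useful
to classify the polynomials of width one that divide $X^{q^m}-X$.
Examples come from traces, norms, quadratic forms \cite{Li17},
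\cite{Z26}, and Proposition \ref{prop:fib}.

We made no attempt to optimize the constant $14$. However, the lifting
step requires $12r<p$, so the method does not reach small relative
distances, and it gives no lower bound for binary codes. In
particular, we have not settled \cite[Conjecture 2]{DDZ15}, which
asserts that $d=d_B$ for every designed distance of the form $q^t+1$.
For $q>2$, the designed distance in Proposition \ref{prop:fib} is not
of this form, so the case $\delta=q^{m-2}+1$ singled out in
\cite{SB25} is not settled here either.

\end{document}
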